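# A lossless reduction to simple groups and the residual finiteness growth of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that some nontrivial word of length $O(n^{2/3}\log^3 n)$ is a law in every group of order at most $n$. Hence the residual finiteness growth of a nonabelian free group is at least a constant times $L^{3/2}/(\log L)^{9/2}$. This removes an iterated-logarithm factor from the bound of Bradford and Thom. We also prove that the growth is unchanged, up to equivalence, if the only target groups allowed are $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$. For targets with no composition factor $\mathrm{PSL}_2(q)$, we raise the exponent from $3/2$ to $5/2-\varepsilon$. All three results rest on a theorem that transfers laws from the composition factors of a finite group to the group itself.

## 1. Introduction

Let $F_2$ be free on $x,y$. A *law* for a group $G$ is a nontrivial word $w\in F_2$ with $w(g,h)=1$ for all $g,h\in G$. The residual finiteness growth of $F_2$, introduced by Bou-Rabee [BR], is
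$$
\mathrm{RF}(L)=\max_{1\ne w,\ |w|\le L}\ \min\{|H| : H \text{ is finite and } w \text{ is not a law for } H\}.
$$
Write $f\preceq g$ if $f(L)\le Cg(CL)$ for some constant $C$, and $f\simeq g$ if also $g\preceq f$. All nonabelian free groups of finite rank have the same growth up to $\simeq$ [BR].

Let $\lambda(n)$ be the least length of a common law for all groups of order at most $n$. Then
$$
\mathrm{RF}(L)>n\iff \lambda(n)\le L. \tag{1}
$$

### Previous results

| Source | Lower bound for $\mathrm{RF}(L)$ |
|---|---|
| Bou-Rabee–McReynolds [BM] | $L^{1/3}$ |
| Kassabov–Matucci [KM] | $L^{2/3}$ |
| Thom [T] | $L(\log L)^2/(\log\log L)^{9/2}$ |
| Bradford–Thom [BT1] | $L^{3/2}/\big((\log L)^{9/2}(\log^* L)^3\big)$ |

Here $\log^*$ is the iterated logarithm. The last line is, to my knowledge, the best previous bound. It comes from [BT1, Theorem 1.1], which states
$$
\lambda(n)=O\big(n^{2/3}(\log n)^3(\log^*n)^2\big).
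$$
The best known upper bound is $\mathrm{RF}(L)\preceq L^3$ [BR, R].

### New results

**Theorem 1.** *We have $\lambda(n)=O(n^{2/3}\log^3 n)$. Consequently*
$$
\mathrm{RF}(L)\succeq \frac{L^{3/2}}{(\log L)^{9/2}}.
$$

Define $\sigma(n)\ge\tau(n)\ge\mu(n)$ to be the least lengths of a common law for the following groups of order at most $n$:

- for $\sigma$, all nonabelian simple groups;
- for $\tau$, the simple groups $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$;
- for $\mu$, the simple groups $\mathrm{PSL}_2(q)$.

**Theorem 2.** *There is an absolute constant $C$ such that for all $n\ge 3$,*
$$
\tau(n)\le\lambda(n)\le C\tau(n)
\qquad\text{and}\qquad
\lambda(n)\le C\big(\mu(n)+n^{3/8}(\log n)^C\big).
$$
*In particular, $\mathrm{RF}$ is unchanged up to $\simeq$ if the groups $H$ in its definition are restricted to the simple groups $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$.*

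**Theorem 3.** *Let $A\ge 3$ and $0<\varepsilon<1$. There is $c>0$ such that for all large $L$ there is a nontrivial word $w$ of length at most $L$ with the following property. If $|G|\le L^A$ and $w$ is not a law for $G$, then $G$ has either*

1. *a composition factor $\mathrm{PSL}_2(q)$ of order greater than $cL^{3/2}/(\log L)^{9/2}$, or*
2. *a nonabelian composition factor of order greater than $L^{5/2-\varepsilon}$.*

*In particular, $w$ is a law for every group of order at most $L^{5/2-\varepsilon}$ that has no composition factor $\mathrm{PSL}_2(q)$.*

The main new ingredient is the following transfer theorem.

**Theorem 4.** *For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every $n\ge2$ and every nontrivial $v\in F_2$, there is a nontrivial $w\in F_2$ with*
$$
|w|\le C_\varepsilon\,(|v|+n^{\varepsilon})
$$
*that is a law for every group of order at most $n$ whose nonabelian composition factors all satisfy the law $v$.*

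The gain in Theorem 1 over [BT1] is the factor $(\log^*L)^3$, which is unbounded but grows very slowly. I do not improve the exponent $3/2$ or the power of $\log L$ for unrestricted targets. Bradford and Thom expect that exponent to be optimal. Theorem 2 shows that any further improvement of Theorem 1 requires, and would follow from, shorter common laws for the groups $\mathrm{PSL}_2(q)$.

### Method

In [T] and [BT1], a law for the quotient by the solvable radical is substituted into a law for the radical. The lengths multiply, and balancing the sizes of the two pieces produces the factor $\log^* n$.

We instead use two quotients $G/K$ and $G/M$. The first contains no simple composition factor with an element of large order. The second records the action of $G$ on the chief factors built from such simple groups. Combining laws for two quotients costs only a constant times the maximum of their lengths. The key point is that $K\cap M$ has bounded derived length, although the solvable radical need not.

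## 2. Tools

We write $f\ll g$ for $f=O(g)$. Bounds on group orders may be real numbers.

### Quoted results

Numbering refers to the arXiv versions.

**(Q1) Commutator lemma** ([KT, Lemma 2.2], going back to [H, KM]). Given nontrivial $w_1,\dots,w_r\in F_2$, there is a nontrivial word $w$ with $|w|\le16r^2\max_i|w_i|$ such that, in any group, $w(g,h)=1$ whenever $w_i(g,h)=1$ for some $i$. We say that $w$ *combines* the $w_i$.

**(Q2)** [T, Proposition 3.2]. The solvable groups of order at most $n$ have a common law $s_n$ of length $O((\log n)^{9/2})$.

**(Q3)** [BT1, Proposition 3.1]. We have $\sigma(n)=O(n^{2/3}\log^3n)$.

**(Q4)** [H]. Every law for $\mathrm{PSL}_2(q)$ has length at least $(q-1)/3$. By Bertrand's postulate, $\mu(n)\gg n^{1/3}$.

**(Q5)** For every nonabelian finite simple group $S$, the group $\mathrm{Out}(S)$ is solvable of derived length at most $3$. This is a standard consequence of the classification of finite simple groups; see [T, §4].

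Three further results, needed only for Theorems 2 and 3, are stated in Section 5.

### Elementary lemmas

For $T\ge1$, combining the words $x,x^2,\dots,x^{\lfloor T\rfloor}$ gives a word $e_T$ with
$$
|e_T|\le16T^3.
$$
It is a law for every group whose elements all have order at most $T$ [BM, KM].

We use two bounds on element orders.

- A permutation of $k$ points has at most $\sqrt{2k}$ distinct cycle lengths. Its order is therefore at most $g(k):=k^{\sqrt{2k}}$.
- An element $h\in\mathrm{GL}_d(q)$ is a unit of the algebra $\mathbb F_q[h]$, which has dimension at most $d$. Its order is therefore less than $q^d$.

**Lemma 5** (as in [T, §2]). *For nontrivial $u,v\in F_2$ there is a nontrivial word $u\circ v$ of length at most $3|u||v|$ with the following property. If $N\trianglelefteq G$, $u$ is a law for $N$, and $v$ is a law for $G/N$, then $u\circ v$ is a law for $G$.*

*Proof.* Choose $z\in\{x,y\}$ not commuting with $v$. Maximal cyclic subgroups of $F_2$ are malnormal, so $v$ and $zvz^{-1}$ do not commute. They therefore freely generate a free group of rank two. Take $u\circ v=u(v,zvz^{-1})$. ∎

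The word $u\circ v$ depends only on $u$ and $v$. Starting from $[x,y]$ and iterating, we obtain a word $b_d$ of length at most $12^d$ that is a law for all solvable groups of derived length at most $d$.

The next two lemmas are a form of the reduction in [T, §4].

**Lemma 6.** *For every nontrivial $v\in F_2$ and $k\ge1$ there is a nontrivial word $v^{[k]}$ of length $O(g(k)^3|v|)$ with the following property. It is a law for $\mathrm{Aut}(S^j)$ whenever $1\le j\le k$ and $S$ is a nonabelian finite simple group satisfying $v$.*

*Proof.* The group $\mathrm{Aut}(S^j)=\mathrm{Aut}(S)\wr\mathrm{Sym}(j)$ has a normal series with factors $S^j$, $\mathrm{Out}(S)^j$ and $\mathrm{Sym}(j)$. These satisfy $v$, $b_3$ and $e_{g(k)}$ respectively, the second by (Q5). Take $v^{[k]}=(v\circ b_3)\circ e_{g(k)}$. ∎

Recall that a chief factor of a finite group is either elementary abelian or a power $S^j$ of a nonabelian simple group.

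**Lemma 7.** *Let $1=G_0<\dots<G_r=G$ be a chief series of a finite group, with factors $V_i=G_i/G_{i-1}$. Let $I$ be a set of indices such that $V_i$ is nonabelian for every $i\in I$. Put*
$$
M=\bigcap_{i\in I}C_G(V_i),
$$
*with $M=G$ if $I$ is empty. Then $M\trianglelefteq G$, and $G/M$ embeds in $\prod_{i\in I}\mathrm{Aut}(V_i)$. Moreover, every composition factor of $M$ is a composition factor of some $V_i$ with $i\notin I$.*

*Proof.* The subgroup $M$ is the kernel of the conjugation map $G\to\prod_{i\in I}\mathrm{Aut}(V_i)$. The factors of the series $(M\cap G_i)_i$ are isomorphic to the normal subgroups $(M\cap G_i)G_{i-1}/G_{i-1}$ of $V_i$. For $i\in I$ this subgroup is central in $V_i$, hence trivial. ∎

## 3. Proof of the transfer theorem

Fix a positive integer $m\ge4/\varepsilon$, and put
$$
T=n^{1/m},\qquad k=\lfloor\log_2n\rfloor .
$$
We may assume that $n$ is large in terms of $m$. For bounded $n$, take $w=x^{\lfloor n\rfloor!}$ and enlarge $C_\varepsilon$. Since $g(k)=n^{o(1)}$, we may in particular assume
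$$
g(k)\le T. \tag{2}
$$

Call a finite simple group *large* if it is nonabelian and has an element of order greater than $T$. Call a chief factor large if it is a power of a large simple group. A group with a large composition factor itself has an element of order greater than $T$.

### Step 1. Groups with no large composition factor

Put
$$
w_1=s_n\circ (e_T)^{[k]}.
$$
By (Q2) and Lemmas 5 and 6, $|w_1|\ll(\log n)^{9/2}g(k)^3T^3$. So for large $n$,
$$
|w_1|\le T^4\le n^\varepsilon. \tag{3}
$$

We claim that $w_1$ is a law for every group $H$ of order at most $n$ with no large composition factor.

Apply Lemma 7 to the set of all nonabelian factors in a chief series of $H$. The resulting normal subgroup is solvable, so it satisfies $s_n$. The quotient embeds in a product of groups $\mathrm{Aut}(S^j)$, where $j\le k$ and $S$ is nonabelian simple but not large. Each such $S$ satisfies $e_T$, so the quotient satisfies $(e_T)^{[k]}$. Lemma 5 proves the claim.

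### Step 2. Two normal subgroups

Now let $|G|\le n$, and suppose that all nonabelian composition factors of $G$ satisfy $v$.

Consider the normal subgroups $N$ such that $G/N$ has no large composition factor. If $N_1$ and $N_2$ are two of them, then so is $N_1\cap N_2$, because
$$
N_1/(N_1\cap N_2)\cong N_1N_2/N_2\trianglelefteq G/N_2 .
$$
Hence there is a smallest such subgroup, which we call $K$. By Step 1, **$w_1$ is a law for $G/K$**.

The minimality of $K$ gives
$$
N\trianglelefteq G,\quad N\subsetneq K\quad\Longrightarrow\quad K/N\text{ has a large composition factor.} \tag{4}
$$
Applying (4) to $[K,K]$ shows that $K=[K,K]$.

Next, fix a chief series of $G$, and let $M$ be the intersection of the centralizers of its large factors. If $S^j$ is a large factor, then $T^j<|S|^j\le n$, so $j<m$. By Lemmas 6 and 7, **the word $w_2=v^{[m]}$ is a law for $G/M$**. Its length satisfies
$$
|w_2|\ll g(m)^3|v|. \tag{5}
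$$
Lemma 7 also shows that $M$ has no large composition factor.

### Step 3. The subgroup $R=K\cap M$ is solvable of derived length at most $2m$

Choose normal subgroups
$$
1=R_0<R_1<\dots<R_s=R
$$
of $G$ such that each $R_i/R_{i-1}$ is a chief factor of $G$. None of these factors is large, since $R\trianglelefteq M$.

For any such factor $V$, the subgroup $C_K(V)=K\cap C_G(V)$ is normal in $G$. Put
$$
K_V=K/C_K(V)\le\mathrm{Aut}(V).
$$
By (4), either $K_V$ is trivial or it has a large composition factor.

**(a) Every factor $V=R_i/R_{i-1}$ is abelian.**

Suppose instead that $V\cong U^j$ with $U$ nonabelian simple. Then $U$ is not large and $j\le k$. Since $R_i\le K$, the group $K_V$ contains $\mathrm{Inn}(V)\cong U^j$. So $K_V$ is nontrivial and must have a large composition factor.

On the other hand, consider the series
$$
1\trianglelefteq U^j\trianglelefteq K_V\cap\mathrm{Aut}(U)^j\trianglelefteq K_V .
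$$
Its factors are $U^j$, a group that is solvable by (Q5), and a subgroup of $\mathrm{Sym}(j)$. By (2), the last of these has no element of order greater than $T$. So none of the three has a large composition factor, a contradiction.

**(b) Fewer than $m$ of the factors are not centralized by $K$.**

If $K_V\ne1$, then $K_V$ has an element of order greater than $T$. By (a), $V$ is elementary abelian, so each of its automorphisms has order less than $|V|$. Hence $|V|>T$. The product of the orders of all the factors is $|R|\le n=T^m$, which proves (b).

**(c) If $i<j$ and $K$ centralizes every factor between $R_i$ and $R_j$, then $R_j/R_i$ is abelian.**

Since $K$ is perfect, the three subgroups lemma gives
$$
[R_j,K]=[R_j,[K,K]]\le[[R_j,K],K]\le[R_j,K].
$$
Thus every iterated commutator $[R_j,K,\dots,K]$ equals $[R_j,K]$. By hypothesis, the one with $j-i$ copies of $K$ lies in $R_i$. Since $R_j\le K$, we obtain
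$$
[R_j,R_j]\le[R_j,K]\le R_i ,
$$
which proves (c).

By (b), at most $m-1$ factors are not centralized by $K$, and by (a) each of them is abelian. They divide the remaining factors into at most $m$ consecutive blocks. By (c), each block is an abelian section of $R$. So $R$ has a normal series with at most $2m-1$ factors, all abelian. This completes Step 3.

### Step 4. The word

Let $w_3$ combine $w_1$ and $w_2$ as in (Q1). It is a law for both $G/K$ and $G/M$, hence for $G/R$. By Step 3 and Lemma 5,
$$
w=b_{2m}\circ w_3
$$
is a law for $G$. This word depends only on $m$, $n$ and $v$, and not on $G$. By (3) and (5),
$$
|w|\le3\cdot12^{2m}\cdot64\max(|w_1|,|w_2|)\le C_\varepsilon(|v|+n^\varepsilon).
$$
This proves Theorem 4. ∎

## 4. Proof of Theorem 1

Apply Theorem 4 with $\varepsilon=1/3$, taking $v$ to be a shortest common law for the nonabelian simple groups of order at most $n$. This gives $\lambda(n)\ll\sigma(n)+n^{1/3}$. By (Q4), $n^{1/3}\ll\mu(n)\le\sigma(n)$. Therefore
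$$
\lambda(n)\ll\sigma(n). \tag{6}
$$
By (Q3), there is a constant $C_0$ with $\lambda(n)\le C_0n^{2/3}\log^3n$ for all $n\ge2$.

Let $0<c\le1$, let $L$ be large, and put $n=cL^{3/2}/(\log L)^{9/2}$. Then $\log n\le\frac32\log L$, so
$$
\lambda(n)\le\tfrac{27}{8}\,C_0\,c^{2/3}L. \tag{7}
$$
For a small enough absolute constant $c$, the right side is at most $L$. By (1), $\mathrm{RF}(L)>cL^{3/2}/(\log L)^{9/2}$. ∎

## 5. Proofs of Theorems 2 and 3

We use the classification of finite simple groups, the standard order formulas, and three more published results.

**(Q6)** [BT2, Theorem 1.1]. For each fixed Lie type $X$, the simple group $X(q)$ has a law of length $O_X\big(q^{a}(\log q)^{O_X(1)}\big)$, where $a$ satisfies the bounds in the table below.

**(Q7)** [BT2, Theorem 1.4]. For each prime power $q\ge3$, some nontrivial word of length $O\big(q(\log q)^{O(1)}\big)$ vanishes on every generating pair of $\mathrm{PSp}_4(q)$.

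**(Q8)** [KL, Table 5.2.A]. For $q\ge3$, every proper subgroup of $\mathrm{PSp}_4(q)$ has index at least $q^3$.

**Lemma 8.** *Among the nonabelian simple groups of order at most $n$:*

1. *the groups $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ have a common law of length $O\big(n^{3/8}(\log n)^{O(1)}\big)$;*
2. *the groups $\mathrm{PSp}_4(q)$ have a common law of length $O\big(n^{2/5}(\log n)^{O(1)}\big)$;*
3. *all the others, apart from the groups $\mathrm{PSL}_2(q)$, have a common law of length $O(n^{3/10})$.*

Part 1 appears in [BT1, §3.3], and we use the same argument for the other types of bounded rank.

*Proof.* First consider a classical group $S$ over $\mathbb F_q$ whose natural module has dimension $d\ge82$. It is a section of $\mathrm{GL}_d(q^2)$, so its elements have order less than $q^{2d}$. A Sylow subgroup in the defining characteristic has order at least $q^{d(d-2)/4}\ge q^{20d}$. Hence all element orders are at most $|S|^{1/10}$.

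The same bound holds for $\mathrm{Alt}(d)$ when $d$ is large, since then $g(d)^{10}\le d!/2$. All these groups of order at most $n$ therefore satisfy $e_{n^{1/10}}$, which has length at most $16n^{3/10}$.

A fixed power of $x$ is a law for the sporadic groups, the Tits group and the finitely many remaining alternating groups.

Only finitely many Lie types remain. For each type, $|X(q)|\gg q^D$ with $D$ as in the table, so $q\ll n^{1/D}$. Combining the laws from (Q6) over all these $q$ gives a common law of length
$$
O\big(n^{\theta}(\log n)^{O(1)}\big),\qquad\theta=(a+2)/D .
$$
In the last row, $q$ is a power of $2$ or $3$ and takes only $O(\log n)$ values, so there we may take $\theta=a/D$.

| Type | $a$ at most | $D$ at least | $\theta$ at most |
|---|---|---|---|
| $A_2,\ {}^2A_2$ | $1$ | $8$ | $3/8$ |
| $B_2=C_2$ | $2$ | $10$ | $2/5$ |
| $A_l,\ {}^2A_l\ (l\ge3)$ | $(l+1)/2$ | $l(l+2)$ | $4/15$ |
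| $B_l,\ C_l\ (l\ge3)$ | $l$ | $l(2l+1)$ | $5/21$ |
| $D_l,\ {}^2D_l\ (l\ge4)$ | $l$ | $l(2l-1)$ | $3/14$ |
| $G_2$ | $1$ | $14$ | $3/14$ |
| ${}^3D_4,\ {}^2F_4$ | $3$ | $26$ | $5/26$ |
| $F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8$ | $7$ | $52$ | $9/52$ |
| ${}^2B_2,\ {}^2G_2$ | $1$ | $5$ | $1/5$ |

The first two rows prove parts 1 and 2. In every other row $\theta<3/10$. Combining the boundedly many words obtained for the remaining groups proves part 3. ∎

### Proof of Theorem 2

By (6), Lemma 8 and (Q1),
$$
\lambda(n)\ll\tau(n)+n^{2/5}(\log n)^{O(1)}. \tag{8}
$$
The second term comes from the groups $\mathrm{PSp}_4(q)$. We remove it by treating generating and non-generating pairs separately, as in [KT, BT2].

Let $S=\mathrm{PSp}_4(q)$ be simple of order at most $n$. Then $q\ll n^{1/10}$. Combining the words from (Q7) over all such $q$ gives a nontrivial word of length $O\big(n^{3/10}(\log n)^{O(1)}\big)$ that vanishes on every generating pair of every such $S$.

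Any other pair generates a proper subgroup of $S$. Since $|S|\le q^{10}$, (Q8) shows that this subgroup has order at most $|S|^{7/10}\le n^{7/10}$. By (8), all these subgroups have a common law of length
$$
\lambda(n^{7/10})\ll\tau(n)+n^{7/25}(\log n)^{O(1)} .
$$

Combine these two words with the law from Lemma 8(3) and a common law of length $\tau(n)$ for the three families defining $\tau$. The result is a law for every nonabelian simple group of order at most $n$. Thus
$$
\sigma(n)\ll\tau(n)+n^{3/10}(\log n)^{O(1)}\ll\tau(n),
$$
where the last step uses $\tau(n)\ge\mu(n)\gg n^{1/3}$. By (6), $\lambda(n)\le C\tau(n)$. The inequality $\tau(n)\le\lambda(n)$ is immediate.

By Lemma 8(1) and (Q1), $\tau(n)\ll\mu(n)+n^{3/8}(\log n)^{O(1)}$. This gives the bound in terms of $\mu$.

Finally, let $\mathrm{RF}'$ be the growth function with targets restricted to the three families. As in (1), $\mathrm{RF}'(L)>n$ if and only if $\tau(n)\le L$. It follows that $\mathrm{RF}(L)\le\mathrm{RF}'(L)\le\mathrm{RF}(CL)$. ∎

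### Proof of Theorem 3

Let $0<c\le1$ be a constant to be chosen.

By (7), the nonabelian simple groups of order at most $cL^{3/2}/(\log L)^{9/2}$ have a common law $v_1$ of length $O(c^{2/3}L)$, with an absolute implied constant.

By Lemma 8 and (Q1), the nonabelian simple groups of order at most $L^{5/2-\varepsilon}$ other than the groups $\mathrm{PSL}_2(q)$ have a common law $v_2$ of length
$$
O\big(L^{1-2\varepsilon/5}(\log L)^{O(1)}\big)=o(L).
$$

Let $v$ combine $v_1$ and $v_2$. Apply Theorem 4 to $v$ with order bound $n=L^A$ and exponent $1/(2A)$. We obtain a word $w$ with
$$
|w|\le C_A\big(c^{2/3}L+o(L)+L^{1/2}\big),
$$
where $C_A$ depends only on $A$. Choose $c$ so that $C_Ac^{2/3}\le1/2$. Then $|w|\le L$ for all large $L$.

If $|G|\le L^A$ and $w$ is not a law for $G$, then some nonabelian composition factor of $G$ fails to satisfy $v$. That factor satisfies neither $v_1$ nor $v_2$, so it is of one of the two kinds listed in the theorem. ∎
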